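# Universal Galois p‑extensions of dimension linear in the essential dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group of order $p^n$ and $k$ a field of characteristic $p$. Fleischmann and Woodcock showed that the least dimension $d_k(G)$ of a universal $G$‑Galois algebra lies between the essential dimension $e_k(G)$ and $n$. We prove that $d_k(G)\le 3e_k(G)+2$ for infinite $k$ and $d_k(G)\le 3e_k(G)+3$ for finite $k$. We also prove $d_{\mathbb F_p}((\mathbb Z/p)^n)\le 8$, disproving their conjecture that $d_{\mathbb F_p}(G)=n$. The main tool is that equivariant maps into a triangular affine space can avoid any $G$‑stable closed subset of codimension three, whatever the dimension of the source. Finally, we construct free triangular actions on $\mathbb A^3$ whose invariant rings are not polynomial.

## 1. Introduction

Throughout, $k$ is a field of characteristic $p>0$ and $G$ is a group of order $p^n>1$. A *$G$‑algebra* is a commutative $k$‑algebra $A$ with an action of $G$. It is *trace‑surjective* if $\operatorname{tr}(a)=\sum_g g(a)=1$ for some $a\in A$. Equivalently, $A/A^G$ is a $G$‑Galois extension [FW1, Cor. 4.4].

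A finitely generated trace‑surjective algebra $B$ is *universal* if it maps equivariantly to every trace‑surjective algebra. This means that every $G$‑torsor over an affine $k$‑scheme is a pullback of $\operatorname{Spec}B\to\operatorname{Spec}B^G$. The standard example is
$$D=k[x_g:g\in G]\big/\big(\textstyle\sum_g x_g-1\big).$$
Let $d_k(G)$ be the least Krull dimension of a universal algebra. It is the common dimension of the minimal universal algebras, called *basic* in [FW2].

The *essential dimension* $e_k(G)$ [BR] is the analogous invariant for fields. It is the least $e$ such that every field extension of $k$ with a faithful $G$‑action has a $G$‑stable subextension with faithful action and transcendence degree at most $e$ [FW2, Lemma 4.1].

A $G$‑action on $V=\operatorname{Spec}k[y_1,\dots,y_m]$ is *triangular* if $g(y_j)-y_j\in k[y_1,\dots,y_{j-1}]$ for all $g,j$. For a $G$‑scheme $Y$, write $Y[A]$ for the set of equivariant $k$‑morphisms $\operatorname{Spec}A\to Y$.

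### Previous results

Universal algebras go back to Saltman [Sa]. Fleischmann and Woodcock proved that a trace‑surjective triangular polynomial ring is an $s$‑projective generator, hence universal, and has stably polynomial invariants [FW2, Thm. 0.7]. They also proved [FW2, Thm. 0.12]
$$e_k(G)\le d_k(G)\le n .$$
They obtained better bounds for special groups over larger fields, such as $d_k((\mathbb Z/p)^n)\le\lceil n/s\rceil$ when $\mathbb F_{p^s}\subseteq k$.

First [Fi] constructed torsors that are versal for all affine schemes for every unipotent group. First, Florence and Rosengarten [FFR] showed that only unipotent groups have such torsors. For a finite $p$‑group $G\subseteq\mathrm{GL}_r(k)$, their bound on the dimension of the base is $r(r-1)/2$. To my knowledge, no upper bound for $d_k(G)$ in terms of $e_k(G)$ was known.

The paper [FW2] ends with a conjecture and two questions. A $G$‑algebra $\Gamma$ is *erasable* if, for every finitely generated trace‑surjective $A$, the algebra $A\otimes\Gamma$ is a polynomial ring over $A$ in invariant variables.

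1. Conjecture: $d_{\mathbb F_p}(G)=n$.
2. Is there always an erasable basic algebra?
3. Does every erasable trace‑surjective algebra have a polynomial invariant ring?

### New results

Let $\ell(G)$ be the least length of a series of normal subgroups of $G$ with elementary abelian quotients.

**Theorem A.**

1. *If $k$ is infinite, then $d_k(G)\le 3e_k(G)+2$ and $d_k(G)\le3\ell(G)+2$.*
2. *If $k$ is finite, then $d_k(G)\le 3e_k(G)+3$ and $d_k(G)\le 3\ell(G)+5$.*

The same bounds therefore hold for all the higher essential dimensions $m_d(G)$ of [FFR], uniformly in $d$. For example, the $r\times r$ unitriangular group over $\mathbb F_p$ has $\ell(G)\le\lceil\log_2r\rceil$. The bound $r(r-1)/2$ is thus replaced by $3\lceil\log_2 r\rceil+5$.

**Corollary.** *Let $k=\mathbb F_p$ and $G=(\mathbb Z/p)^n$. Then $d_k(G)\le8$. For $n\ge 9$, Conjecture 1 fails and no basic algebra is erasable.*

*Proof.* We have $\ell(G)=1$. An erasable trace‑surjective algebra is a polynomial ring [FW2, Thm. 2.12]. Since $G$ acts freely on its $\mathbb F_p$‑points, its dimension is at least $n$. ∎

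Corollary 4.9 of [FW2] states without proof that $d_k(G)=2$ if and only if $e_k(G)=2$. The preceding results there give only the "only if" direction. The converse would contradict Conjecture 1, by [FW2, Prop. 4.11]. We do not use that statement.

Theorem A rests on the following strengthening of the universality of triangular actions.

**Theorem B.** *Let $k$ be perfect, $V$ a triangular $G$‑space, and $Z\subset V$ a $G$‑stable closed subset of codimension at least $3$. Let $A$ be a finitely generated trace‑surjective algebra.*

1. *If $k$ is infinite, then $(V\setminus Z)[A]\neq\emptyset$.*
2. *If $k$ is finite, then $(V\setminus Z)[A]\ne\emptyset$ if and only if $(V\setminus Z)[A/\mathfrak mA]\neq\emptyset$ for every maximal ideal $\mathfrak m$ of $A^G$.*

General position gives this when $\operatorname{codim}Z>\dim A$. Here there is no restriction on $\dim A$.

Our last result answers Question 3. It shows that "stably polynomial" cannot be replaced by "polynomial" in [FW2, Thm. 0.7(4)].

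**Theorem C.** *Let $G$ be a nontrivial finite subgroup of $(k,+)$. There is an erasable trace‑surjective $G$‑algebra $\Gamma\cong k[x,y,z]$ such that $\Gamma^G$ is not a polynomial ring. If $|G|\ge p^2$, the action can be chosen triangular.*

I do not know whether the constants in Theorem A are optimal, or whether Theorem B holds in codimension two.

## 2. Twisted coordinates and general position

We use standard facts on Galois extensions: they are finite étale, invariants commute with base change, and Galois descent holds. A $G$‑stable closed subset of an affine $G$‑scheme is the zero set of the invariants vanishing on it.

The first lemma is the erasing argument of [FW2, Prop. 2.8].

**Lemma 1.** *Let $V$ be triangular of dimension $m$, with all $g(y_j)-y_j$ of degree at most $\Delta$. Let $A$ be trace‑surjective and $R=A^G$. There are invariants*
$$y_j'=y_j+h_j(y_1,\dots,y_{j-1})\in A\otimes k[V],\qquad \deg h_j\le\Delta,$$
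*with $(A\otimes k[V])^G=R[y_1',\dots,y_m']$. For any equivariant homomorphism $A\to A'$, evaluation of the $y'_j$ is a bijection $V[A']\to(A'^G)^m$.*

*Proof.* Take $a\in A$ of trace $1$ and put $y_j'=\operatorname{tr}(ay_j)$. These elements have the stated form, so $A\otimes k[V]=A[y_1',\dots,y_m']$. An $A$‑algebra homomorphism from this ring to $A'$ is equivariant exactly when it sends each $y'_j$ to an invariant. ∎

If $Z\subset V$ is closed and $G$‑stable, the invariants vanishing on $Z$ define a closed subset $Z_A\subset\mathbb A^m_R$. Its pullback to $A$ is $\operatorname{Spec}A\times Z$. Under Lemma 1, the points of $(V\setminus Z)[A']$ correspond to the points avoiding $Z_A$.

Next is a general position argument, arranged to work over finite fields as well.

**Lemma 2.** *Let $R$ be a finitely generated $k$‑algebra and $Z\subset\mathbb A^m_R$ a closed subset. Assume that:*

- *(i) for each maximal ideal $\mathfrak m$, some point of $(R/\mathfrak m)^m$ lies outside $Z$;*
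- *(ii) every irreducible component of $Z$ of dimension at least $m$ lies over a single closed point of $\operatorname{Spec}R$.*

*Then some section of $\mathbb A^m_R\to\operatorname{Spec}R$ avoids $Z$.*

*Proof.* We use induction on $m$. For $m=0$, condition (i) says that $Z$ is empty.

Let $m>0$, and let $Z$ be defined by polynomials of degree at most $\delta$ in $Y_1,\dots,Y_m$. Let $\Sigma$ be the finite set of maximal ideals $\mathfrak m$ such that $|R/\mathfrak m|\le\delta$ or a component of $Z$ lies over $\mathfrak m$. For each $\mathfrak m\in\Sigma$, choose a point as in (i). The elements $y\in R$ reducing to the first coordinates of these points form a coset of $J=\bigcap_{\mathfrak m\in\Sigma}\mathfrak m$.

Let $Z_\nu$ be a component not lying over a closed point. Its generic point lies over a nonmaximal prime $\mathfrak p$. The elements $y$ of our coset with $Z_\nu\subset\{Y_1=y\}$ form at most one coset of $J\cap\mathfrak p$. This subgroup has infinite index in $J$, because $J/(J\cap\mathfrak p)$ is a nonzero ideal of the infinite domain $R/\mathfrak p$. A group is not a finite union of cosets of subgroups of infinite index [Ne]. So we can choose $y$ such that no such $Z_\nu$ lies in $\{Y_1=y\}$.

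Put $Z'=Z\cap\{Y_1=y\}\subset\mathbb A^{m-1}_R$. Away from $\Sigma$ it has dimension less than $m-1$, so it satisfies (ii). It satisfies (i) at $\Sigma$ by construction. For $\mathfrak m\notin\Sigma$, its fibre lies in the zero set of a nonzero polynomial of degree at most $\delta<|R/\mathfrak m|$, so (i) holds there too. Apply the induction hypothesis to $Z'$. ∎

## 3. Proof of Theorem B

The idea is as follows. If a polynomial curve in $V$ meets $Z$ only at the parameter value $\sigma$, then its value at $\sigma+1$ lies outside $Z$. If $Z$ has codimension $i$, the curves meeting $Z$ twice have codimension at least $2i-2$, which exceeds $i$ when $i\ge3$. Passing repeatedly to spaces of curves therefore raises the codimension until Lemma 2 applies.

### Monic curves

Let $V$ be triangular of dimension $m$, let $f\in k[V]^G$ be nonconstant, and let $L\geq1$. Fix an integer $N$ greater than both $\deg f$ and the bound $\Delta$ of Lemma 1. Let $\mathcal C=\mathcal C(V,f,L)$ be the affine space of tuples
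$$c=(c_1(s),\dots,c_m(s)),\qquad c_j\text{ monic of degree }LN^j.$$
The degrees are chosen as in Nagata's proof of Noether normalization.

**Lemma 3.**

- *(a) $\mathcal C$ has a triangular $G$‑action for which evaluation $\mathcal C\times\mathbb A^1\to V$ is equivariant, with $G$ acting trivially on $\mathbb A^1$.*
- *(b) The polynomial $f(c(s))\in k[\mathcal C]^G[s]$ has positive degree, and its leading coefficient lies in $k^\times$.*
- *(c) Over $\bar k$, evaluation at two distinct parameter values is a surjective affine‑linear map $\mathcal C\to V\times V$.*
- *(d) Let $A$ be trace‑surjective, $v\in V[A]$, and $P\in k[s]$ monic of degree $L$. There is $c\in\mathcal C[A]$ with $c\equiv v\pmod P$.*

*Proof.* (a) A group element changes $c_j$ by a polynomial in $c_1,\dots,c_{j-1}$ whose degree in $s$ is at most $\Delta LN^{j-1}<LN^j$. So it preserves $\mathcal C$. The action is triangular when the coefficients are ordered by $j$.

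(b) By uniqueness of base‑$N$ expansions, distinct monomials of $f$ give monic polynomials in $s$ of distinct degrees.

(c) The constant and linear coefficients of each $c_j$ are free.

(d) Using Lemma 1, define $c\in V[A[s]]$ by $y_j'(c)=y_j'(v)+P^{N^j}$. Then $c\equiv v\pmod P$. By induction, $c_j=y'_j(c)-h_j(c_1,\dots,c_{j-1})$ is monic of degree $LN^j$. ∎

### Raising the codimension

A ring is *perfect* if its Frobenius map is bijective.

**Proposition 4.** *Let $V$ be triangular and let $Z\subset V$ be closed and $G$‑stable, of codimension at least $i\ge2$. There are a triangular $V^+$ and a $G$‑stable closed subset $Z^+\subset V^+$ of codimension at least $2i-2$ with the following properties.*

- *(α) If $A$ is a perfect $G$‑algebra and $(V^+\setminus Z^+)[A]\ne\emptyset$, then $(V\setminus Z)[A]\neq\emptyset$.*
- *(β) If $E$ is trace‑surjective, $E^G$ is a finite field, and $(V\setminus Z)[E]\neq\emptyset$, then $(V^+\setminus Z^+)[E]\ne\emptyset$.*

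*Proof.* We may assume $Z\neq\emptyset$. We apply the curve construction twice, in order to obtain (β).

**Construction.** Choose a nonzero $f\in k[V]^G$ vanishing on $Z$. Put $W=\mathcal C(V,f,1)$, and let $\delta$ be the degree of $f(c(z))$ in $z$. By Lemma 3, the set
$$Z'=\{(c,z)\in W\times\mathbb A^1: c(z)\in Z\}$$
has codimension at least $i$ and is finite over $W$. Its image is a nonempty proper closed $G$‑stable subset of $W$. Choose a nonzero $f'\in k[W]^G$ vanishing on this image.

Choose a monic nonconstant $P\in k[s]$ vanishing on every extension field of $k$ in $\bar k$ with at most $\delta$ elements. For $b\in\mathcal C(W,f',\deg P)$, let $M\ge1$ be the degree of $f'(b(s))$. Set
$$V^+=\mathcal C(W,f',\deg P)\times\{z(s):\deg z\le M\},$$
with trivial action on the second factor. A point $(b,z)\in V^+$ defines a curve $s\mapsto(b(s),z(s))$ in $W\times\mathbb A^1$, and hence a curve
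$$\gamma(s)=\big(b(s)\big)\big(z(s)\big)$$
in $V$. The incidence set $I=\{(b,z,s):\gamma(s)\in Z\}$ lies in $\{f'(b(s))=0\}$, so it is finite over $V^+$.

Let $Z^+$ be the closure of the image in $V^+$ of
$$\{(b,z,s,s'): s\ne s',\ \gamma(s)\in Z,\ \gamma(s')\in Z\}.$$
For fixed $s\ne s'$ in $\bar k$, evaluation $V^+\to(W\times\mathbb A^1)^2$ is surjective and affine‑linear. So the preimage of $Z'\times Z'$ has codimension at least $2i$. It follows that $\operatorname{codim}Z^+\ge2i-2$.

**Proof of (α).** The ring $R=A^G$ is perfect. A point of $(V^+\setminus Z^+)[A]$ gives a curve $\gamma\in V[A[s]]$. Let $J\subset R[s]$ be generated by the pullbacks under $\gamma$ of the invariants vanishing on $Z$.

Since $A$ is integral over $R$, geometric points of $\operatorname{Spec}R$ lift to $\operatorname{Spec}A$. Hence $f'(b(s))$ lies in $\sqrt J$, so $R[s]/J$ is finite over $R$. For the same reason, every geometric fibre of $\operatorname{Spec}R[s]/J\to\operatorname{Spec}R$ has at most one point, because our point avoids $Z^+$.

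Thus $R/(J\cap R)\to R[s]/J$ induces a universal homeomorphism. For such a map in characteristic $p$, every element of the target has a $q$‑th power in the image, for some power $q$ of $p$ [St, Tag 0CNF]. Since $R$ is perfect, we obtain $\sigma\in R$ with
$$(s-\sigma)^q=s^q-\sigma^q\in J .$$
The substitution $s=\sigma+1$ is equivariant and sends $J$ to the unit ideal. Therefore $\gamma(\sigma+1)\in(V\setminus Z)[A]$.

**Proof of (β).** Put $F=E^G$ and take $v\in(V\setminus Z)[E]$. Lemma 3(d) gives $c\in W[E]$ with $c(0)=v$. It then gives $b\in\mathcal C(W,f',\deg P)[E]$ with $b\equiv c\pmod P$.

For each monic irreducible factor $\pi$ of $f'(b(s))\in F[s]$, put $F_\pi=F[s]/(\pi)$ and choose $z_\pi\in F_\pi$ as follows.

- If $|F_\pi|\le\delta$, take $z_\pi=0$. Here $\pi$ divides $P$, so $(b(s))(0)\equiv v\pmod\pi$.
- If $|F_\pi|>\delta$, take $z_\pi$ not to be a root of $f\big((b(s))(z)\big)\bmod\pi$. This is a polynomial of degree $\delta$ in $F_\pi[z]$.

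By the Chinese remainder theorem, there is $z(s)\in F[s]$ of degree less than $M$ with these residues. The resulting curve $\gamma:\mathbb A^1_E\to V$ avoids $Z$. At the zeros of $f'(b(s))$ this holds by construction, and elsewhere it holds by the choice of $f'$. So $(b,z)\in V^+[E]$ avoids the image of $I$. That image is closed, so it contains $Z^+$. ∎

### End of the proof

The condition in Theorem B(2) is clearly necessary. If $k$ is finite, assume that it holds. If $k$ is infinite, it suffices to treat $A=D$. Put $R=A^G$.

Since $2i-2>i$ for $i\geq3$, iterating Proposition 4 gives a pair $(V^*,Z^*)$ with $\operatorname{codim}Z^*>\dim R$. Then $\dim Z^*_A<\dim V^*$, so $Z^*_A$ satisfies condition (ii) of Lemma 2. Condition (i) is automatic if $k$ is infinite, and follows from (β) if $k$ is finite. Hence $(V^*\setminus Z^*)[A]\neq\emptyset$.

Pass to the perfection $A_{\rm perf}$, the colimit of $A$ along Frobenius. Applying (α) repeatedly gives $(V\setminus Z)[A_{\rm perf}]\ne\emptyset$.

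Let $\phi_1,\dots,\phi_r$ generate the ideal of $Z$. We have found a solution $(v_j),(w_l)$ in $A_{\rm perf}$ of the finite system
$$g(v_j)=(g(y_j))(v)\quad(g\in G,\ 1\le j\le m),\qquad \sum_l w_l\phi_l(v)=1 .$$
Let $q$ be a sufficiently large power of $p$. Taking $q$‑th powers gives a solution in $A$ of the system whose coefficients are raised to the $q$‑th power.

If $k$ is finite, choose $q$ to be a power of $|k|$, so that the system is unchanged. If $k$ is infinite, then $A=D$. Since $k$ is perfect, taking $q$‑th roots of coefficients and fixing the $x_g$ is an equivariant ring automorphism of $D$. It turns our solution into a solution of the original system. This proves Theorem B. ∎

## 4. Proof of Theorem A

For $a\in\operatorname{Frac}D$, put $\tau(a)=\dim k[Ga]$, where $Ga$ is the orbit of $a$. The definitions give two facts.

- If $a\in D$ has trace $1$, then $k[Ga]\subset D$ is universal, so $d_k(G)\le\tau(a)$.
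- There is $a\in\operatorname{Frac}D$ of trace $1$ with $\tau(a)\le e_k(G)$.

The problem is therefore to remove denominators. We do this by taking an affine combination of three elements.

**Proposition 5.** *Let $a_1,a_2,a_3\in\operatorname{Frac}D$ have trace $1$, and let $0\ne f_i\in D^G$ satisfy $f_ia_i\in D$. If $k$ is finite, assume that $f_1\notin\mathfrak m$ for every maximal ideal $\mathfrak m\subset D^G$ with $|D^G/\mathfrak m|\le\deg f_2$. Then*
$$d_k(G)\le\tau(a_1)+\tau(a_2)+\tau(a_3)+2 .$$

*Proof.* First let $k$ be perfect. The action on $\operatorname{Spec}D$ is affine‑linear. Since $G$ is a $p$‑group, it is triangular in suitable affine‑linear coordinates. Put
$$V=(\operatorname{Spec}D)^3,\qquad Z=\{f_1=0\}\times\{f_2=0\}\times\{f_3=0\}.$$

For finite $k$, we check the local condition of Theorem B with $A=D$. If $f_1\notin\mathfrak m$, use the quotient map $D\to D/\mathfrak mD$ on each factor. Otherwise $|D^G/\mathfrak m|>\deg f_2$. The coordinate change of Lemma 1 over $D/\mathfrak mD$ is affine‑linear. So $f_2$ becomes a nonzero polynomial of the same degree over $D^G/\mathfrak m$, and it is nonzero at some rational point.

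Theorem B now gives equivariant endomorphisms $\psi_1,\psi_2,\psi_3$ of $D$ and a relation $\sum w_i\psi_i(f_i)=1$ in $D$. Multiplying by an element of trace $1$ and taking traces, we may assume $w_i\in D^G$. Discard the indices with $\psi_i(f_i)=0$. For the remaining indices, $\psi_i$ extends to a map $D[1/f_i]\to\operatorname{Frac}D$. Put $r_i=w_i\psi_i(f_i)\in D^G$ and
$$\alpha=\sum_i w_i\psi_i(f_ia_i)=\sum_i r_i\psi_i(a_i).$$
Then $\alpha\in D$ and $\operatorname{tr}\alpha=\sum r_i=1$.

The orbit of $\alpha$ lies in the algebra generated by the $r_i$ and the rings $\psi_i(k[Ga_i])$. Since $\sum r_i=1$, this algebra has dimension at most $2+\sum\tau(a_i)$. This proves the claim for perfect $k$.

If $k$ is imperfect, carry out the construction over its perfect closure. For a large power $q$ of $p$, the element $\alpha^q$ lies in $D$ and has trace $1$. Its orbit has the same transcendence degree as that of $\alpha$. ∎

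For infinite $k$, this already gives $d_k(G)\le3e_k(G)+2$. For finite $k$, we must move the poles of $a_1$ away from finitely many points. The next lemma does so at the cost of one parameter. Let $u$ be an indeterminate fixed by $G$.

**Lemma 6.** *Let $k$ be finite, let $a\in\operatorname{Frac}(D[u])$ have trace $1$, and put $\tau_0=\operatorname{trdeg}_k k(u,Ga)$. Let $\Sigma$ be a finite set of maximal ideals of $D^G$. There are $a_1\in\operatorname{Frac}D$ and $0\neq f_1\in D^G$ such that*
$$\operatorname{tr}a_1=1,\qquad\tau(a_1)\le\tau_0,\qquad f_1a_1\in D,\qquad f_1\notin\mathfrak m\ \text{ for all }\mathfrak m\in\Sigma.$$

*Proof.* We may assume $\Sigma\ne\emptyset$. Let $O$ be the semilocalization of $D^G$ at $\Sigma$, and let $J$ be its Jacobson radical. Put
$$S=D\otimes_{D^G}O,\qquad E=S/JS,\qquad F=E^G=O/J.$$
Then $E$ is a finite étale $k$‑algebra. We need an element $a_1\in S$ of trace $1$ with $\tau(a_1)\le\tau_0$.

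**Step 1. There are $b\in J$ and an equivariant homomorphism $\iota:E\to S/bS$.** This is a variant of Lindel's lemma [Li].

Put $O_1=(S\otimes_kE)^G$. By Galois descent, $O_1$ is finite étale over $O$, hence free. For any ideal $\mathfrak a\subset O$, the $O$‑algebra maps $O_1\to O/\mathfrak a$ correspond to the equivariant maps $E\to S/\mathfrak aS$. The identity of $E$ therefore gives a decomposition $O_1/JO_1=O/J\times C$.

Lift $(0,1)$ to $z\in O_1$, and let $b\in O$ be the determinant of multiplication by $z$. The reduction of $O_1/zO_1$ modulo $J$ is $O/J$. By Nakayama's lemma, $O\to O_1/zO_1$ is surjective, with kernel contained in $J$. This kernel is the zeroth Fitting ideal of the cyclic module $O_1/zO_1$, namely $bO$. The map $O_1\to O/bO$ gives $\iota$.

If $b=0$, take $a_1$ to be the image under $\iota$ of an element of trace $1$. So assume $b\neq0$. Let $\widehat S$ be the $b$‑adic completion of $S$, which is faithfully flat over $S$. Since $E$ is étale, $\iota$ lifts uniquely to $\widehat S$, and the lift is equivariant by uniqueness. Extend it to
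$$\iota:E[[u]]\to\widehat S,\qquad u\mapsto b.$$

**Step 2. Specialization to a curve.** Choose $0\ne f\in D^G[u]$ with $fa\in D[u]$. In the coordinates of Lemma 1 over $E$, the element $f$ is a polynomial with coefficients in $F[u]$. It is nonzero over each field factor $F_j$ of $F$. Each $F_j[u]$ is an infinite domain. So there is an equivariant $k[u]$‑homomorphism $\gamma:D[u]\to E[u]$ such that $\gamma(f)$ is nonzero in every $F_j[u]$.

Thus $\gamma(f)$ divides some power $u^m$ in $F[[u]]$, and $\gamma$ extends to a map $D[u,1/(uf)]\to E((u))$.

Put $B=k[u^{\pm1},Ga]$. The $k((u))$‑span of $\gamma(B)$ is a $G$‑stable subalgebra of $E\otimes_kk((u))$. Subalgebras of an étale algebra correspond to quotients of its Galois set of geometric points. The absolute Galois group of $k((u))$ surjects onto that of $k$. Hence this span equals $E_0\otimes_kk((u))$ for a $G$‑stable subalgebra $E_0\subset E$.

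The span contains $\gamma(a)$, which has trace $1$. By linear algebra, $E_0$ contains an element $\varepsilon$ of trace $1$. Write $\varepsilon$ as a $k((u))$‑linear combination of elements of $\gamma(B)$, and approximate the coefficients by Laurent polynomials. This gives $\beta\in B$ with
$$\gamma(\beta)\in\varepsilon+uE[[u]].$$

**Step 3. Approximation.** Write $\beta=\beta_0/(uf)^r$ with $\beta_0\in D[u]$ and $r\ge1$. Put $N=r(m+1)+1$. By Lemma 1, equivariant maps $D\to S/b^NS$ lift to $S$. So there is an equivariant homomorphism $\psi:D[u]\to S$ with
$$\psi(u)=b,\qquad\psi\equiv\iota\gamma\pmod{b^N\widehat S}.$$

Since $\iota\gamma(f)$ divides $b^m$ and $N>m$, the element $\psi(f)$ is a unit multiple of $\iota\gamma(f)$ in $\widehat S$. Hence $h=\psi((uf)^r)$ divides $b^{N-1}$ in $\widehat S$. In particular $h\neq0$, so $\psi$ extends to a map $B\to\operatorname{Frac}D$.

We have $\psi(\beta_0)\equiv h\,\iota(\gamma(\beta))\pmod{b^N\widehat S}$, and therefore
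$$\psi(\beta_0)\in h\cdot\big(\iota(\varepsilon)+b\widehat S\big).$$
By faithful flatness, $\alpha=\psi(\beta)=\psi(\beta_0)/h$ lies in $S$, and $\alpha\equiv\iota(\varepsilon)\pmod{b\widehat S}$. So $\operatorname{tr}\alpha\equiv1\pmod b$ is a unit of $S$.

Put $a_1=\alpha/\operatorname{tr}\alpha\in S$. It has trace $1$, and its orbit lies in $\operatorname{Frac}\psi(B)$. Hence $\tau(a_1)\le\dim B=\tau_0$. ∎

The last ingredient is a standard Artin–Schreier argument; compare [Le] and [TV].

**Lemma 7.** *If $K$ is an infinite field of characteristic $p$, then $e_K(G)\le\ell(G)$.*

*Proof.* We use induction on $\ell(G)$, starting from the trivial group. Choose an elementary abelian normal subgroup $N$ with $\ell(G/N)\le\ell(G)-1$. Let $G$ act faithfully on a field extension $L$ of $K$. By induction, $L^N$ contains a $G$‑stable extension $M$ of $K$, of transcendence degree at most $\ell(G)-1$, on which $G/N$ acts faithfully.

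By Galois descent, the $G$‑equivariant homomorphisms $N\to(M,+)$ form an $M^G$‑structure on the $M$‑vector space $\operatorname{Hom}(N,M)$. They are Zariski dense, since $M^G$ is infinite. The noninjective homomorphisms lie in finitely many hyperplanes. So there is an injective equivariant $j:N\to M$.

By additive Hilbert 90, there is $z\in L$ with $\nu(z)-z=j(\nu)$ for all $\nu\in N$. Equivariance of $j$ gives $g(z)-z\in L^N$ for all $g\in G$. Modulo $M$, this defines a cocycle $G/N\to L^N/M$. It is a coboundary, because $L^N/M$ is a semilinear representation of $G/N$ over $M$.

After changing $z$ by an element of $L^N$, we therefore have $g(z)-z\in M$ for all $g$. Then $M(z)$ is $G$‑stable, and the action on it is faithful. ∎

*Proof of Theorem A.* For infinite $k$, combine Proposition 5 with Lemma 7.

Let $k$ be finite. Choose $a_2=a_3\in\operatorname{Frac}D$ of trace $1$ with $\tau(a_2)\le e_k(G)$, and choose an invariant denominator $f_2=f_3$. Let $\Sigma$ be the finite set of maximal ideals of $D^G$ whose residue field has at most $\deg f_2$ elements. Lemma 6 with $a=a_2$ gives $a_1$ and $f_1$ with $\tau(a_1)\le e_k(G)+1$. Proposition 5 then gives $d_k(G)\le3e_k(G)+3$.

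For the second bound, Lemma 7 over $K=k(u)$ gives an element $a\in\operatorname{Frac}(D[u])$ of trace $1$ with $\tau_0\le\ell(G)+1$. Apply Lemma 6 once, with any $\Sigma$, to obtain $a_2=a_3$ and $f_2=f_3$. Apply it again, with $\Sigma$ determined by $f_2$ as above, to obtain $a_1$ and $f_1$. Proposition 5 gives $d_k(G)\le3(\ell(G)+1)+2$. ∎

## 5. Two further consequences

Ledet [Le] conjectured that $e_k(\mathbb Z/p^n)=n$. We do not settle this. Theorem A does show that $e_k(\mathbb Z/p^n)$ is unbounded, or grows linearly in $n$, exactly when $d_k(\mathbb Z/p^n)$ does. These growth questions can thus be studied with polynomial maps in place of rational ones.

Over an infinite field, a finite étale algebra over a noetherian algebra $R$ is generated by $\dim R+1$ elements [FR]. For Galois $p$‑extensions, the dependence on the dimension disappears.

**Corollary 8.** *If $k$ is infinite, every trace‑surjective $G$‑algebra $A$ is generated over $A^G$ by three elements.*

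*Proof.* Since $A\cong A^G\otimes_{D^G}D$, it suffices to treat $D$. Let $V$ be the representation $\operatorname{Map}(G,\mathbb A^3)$, and let $Z$ be the set of noninjective maps. It has codimension $3$.

Theorem B, over the perfect closure of $k$, gives three functions on $\operatorname{Spec}D$ that together separate the points of every geometric orbit. Their $q$‑th powers, for a large power $q$ of $p$, lie in $D$ and have the same property. They generate every geometric fibre of $D$ over $D^G$. By Nakayama's lemma they generate $D$. ∎

## 6. Proof of Theorem C

We realize threefolds of the type introduced by Asanuma [As] as free quotients of $\mathbb A^3$. We use two known results, valid over any field $K$.

- **Gupta [Gu, Thm. 3.11].** For $m>1$, the ring $K[X,U,T,Y]/(X^mY-\Phi(X,U,T))$ is a polynomial ring in three variables if and only if $\Phi(0,U,T)$ is a coordinate of $K[U,T]$.
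- **A consequence of the Jung–van der Kulk theorem** (see [Na]). If a coordinate of $K[U,T]$ has positive degree in both variables, then one of these two degrees divides the other.

Put $\Gamma_0=K[x,y,z]$, $\xi=x^2$, $r=p+1$ and $\rho(y)=y+y^{rp}$. Let $t\in\mathbb G_a$ act by
$$x\mapsto x,\qquad y\mapsto y+\xi t,\qquad z\mapsto z+\frac{\rho(y+\xi t)-\rho(y)}{\xi}.$$
This action is triangular and fixes $v=\rho(y)-\xi z$. It is of Nagata type. Kuroda [Ku] studied the invariants of single automorphisms of this type.

**Proposition 9.** *Let $K$ have characteristic $p$, and let $H\subset(K,+)$ be a finite subgroup of order $q>1$. Then $H$ acts freely on $\operatorname{Spec}\Gamma_0$, and*
$$\Gamma_0^H\cong K[X,U,T,Y]/(X^{2q}Y-\Phi(X,U,T)),\qquad\Phi(0,U,T)=T^q-U-U^{rp}.$$
*This ring is polynomial if and only if $q=p$.*

*Proof.* The identities $y^{p^j}=\rho^{p^j}-(y^{p^{j+1}})^r$ show, by descending induction, that $K[y^q,\rho]=K[y]$. Choose $h\in K[U,T]$ with $h(y^q,\rho)=y$. Differentiating gives $h_T(y^q,\rho)=1$.

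Write $\wp(t)=\prod_{a\in H}(t-a)=t^q+\wp_0(t)$. The polynomial $\wp_0$ is additive, of degree at most $q/p$. The element $u=\xi^q\wp(y/\xi)$ is $H$‑invariant, and
$$u-y^q=\xi^q\wp_0(y/\xi)\in\xi^{q-q/p}K[x,y].\tag{1}$$
Taylor expansion of $h$ gives
$$\eta:=\frac{y-h(u,v)}{\xi}\in z+K[y]+x\Gamma_0 .$$
Each $a\in H$ sends $\eta$ to $\eta+a$, so the action of $H$ is free.

Define
$$\Phi=T^q-U-U^{rp}+X^{2q}\wp_0\big(h(U,T)/X^2\big).$$
The last term is a polynomial divisible by $X$. Using (1), together with $h(u,v)/\xi=y/\xi-\eta$ and $v^q=y^q+y^{rpq}-\xi^qz^q$, we find
$$\Phi(x,u,v)=(y^{rpq}-u^{rp})-\xi^q\big(z^q+\wp_0(\eta)\big).$$
By (1), $u^p-y^{pq}\in\xi^qK[x,y]$. Hence $w=\Phi(x,u,v)/\xi^q$ lies in $\Gamma_0^H$, and
$$w\in-\wp(z)+K[y]+x\Gamma_0.\tag{2}$$

Let $S=K[X,U,T,Y]/(X^{2q}Y-\Phi)$, and map $S\to\Gamma_0^H$ by $(X,U,T,Y)\mapsto(x,u,v,w)$. The ring $\Gamma_0[1/x]=K[x^{\pm1},v,y]$ has invariant ring $K[x^{\pm1},v,u]$. So our map becomes an isomorphism after inverting $X$. Since $X$ is a nonzerodivisor of $S$, the map is injective.

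Put $\varphi=T^q-U-U^{rp}$. The map $K[U,T]/(\varphi)\to K[y]$ given by $(U,T)\mapsto(y^q,\rho)$ is a surjection between free $K[U]$‑modules of rank $q$. It is therefore an isomorphism. By (2), the map $S/xS\to\Gamma_0/x\Gamma_0$ is then injective. In other words, $S\cap x\Gamma_0=xS$.

Any $a\in\Gamma_0^H$ satisfies $x^Na\in S$ for some $N$. The last equality lets us lower $N$ to $0$. Hence $S=\Gamma_0^H$.

If $q=p$, then $\varphi=(T-U^r)^p-U$ is a coordinate. If $q\ge p^2$, neither of $q$ and $p(p+1)$ divides the other, so $\varphi$ is not a coordinate. Gupta's theorem completes the proof. ∎

*Proof of Theorem C.* If $|G|\ge p^2$, take $\Gamma=\Gamma_0$ over $k$. It is erasable by Lemma 1, and Proposition 9 gives the rest.

If $|G|=p$, identify $G$ with $\mathbb F_p$ and take $\Gamma=\Gamma_0^{\mathbb F_p}$. By Proposition 9, this is a polynomial ring in three variables. It carries an action of $\mathbb G_a/\mathbb F_p$, which we identify with $\mathbb G_a$ through $t\mapsto t^p-t$. Let $G$ act as the subgroup $\mathbb F_p$ of this quotient.

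The group $H=\{t\in\bar k:t^p-t\in\mathbb F_p\}$ has order $p^2$ and acts freely on $\operatorname{Spec}(\Gamma_0\otimes\bar k)$. So $G=H/\mathbb F_p$ acts freely on $\operatorname{Spec}\Gamma$, and $\Gamma$ is trace‑surjective. Moreover $\Gamma^G\otimes\bar k=(\Gamma_0\otimes\bar k)^H$ is not polynomial. Hence $\Gamma^G$ is not polynomial.

Finally, let $A$ be trace‑surjective. Lemma 1 gives an equivariant morphism $\theta:\operatorname{Spec}A\to\mathbb G_a$, where $G$ acts on $\mathbb G_a$ by translation. The map
$$(\alpha,P)\mapsto\big(\alpha,(-\theta(\alpha))\cdot P\big)$$
is an automorphism of $\operatorname{Spec}A\times\operatorname{Spec}\Gamma$ over $\operatorname{Spec}A$, and its second component is $G$‑invariant. So $A\otimes\Gamma$ is a polynomial ring over $A$ in three invariants, and $\Gamma$ is erasable. ∎
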